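\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\title{An elementary proof of the German--Evdokimov transference theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\maketitle

\begin{abstract}
  We give a one-page proof of the theorem of German and Evdokimov on successive minima of pseudo-compound parallelepipeds. It consists of a pigeonhole argument and the computation of a second moment, and it invokes neither Vaaler's theorem nor Minkowski's theorem on successive minima.
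\end{abstract}

\section{Introduction}

A transference theorem deduces the solvability of a system of Diophantine inequalities from that of the dual system. Many such results, Khintchine's principle among them, follow from a theorem of Mahler \cite{mahler_linear}, which we quote in normalized form. Throughout the paper $d\geq2$.

\begin{classic}[Mahler] \label{t:mahler}
  Let $f_1,\ldots,f_d$ and $g_1,\ldots,g_d$ be two systems of linear forms on $\R^d$, each of determinant $1$, such that $\sum_if_i(\vec u)g_i(\vec v)=\langle\vec u,\vec v\rangle$. Let positive numbers $\lambda,\lambda_1,\ldots,\lambda_d$ satisfy $\lambda^{d-1}=\lambda_1\cdots\lambda_d$. If the inequalities $|f_i|\leq\lambda_i$ all hold at some nonzero integer point, then the inequalities $|g_i|\leq(d-1)\lambda/\lambda_i$ all hold at some nonzero integer point.
\end{classic}

German and Evdokimov \cite{GE} replaced the factor $d-1$ by $d^{1/(2d-2)}$, which tends to $1$, and obtained similar bounds for the higher successive minima. This is Theorem \ref{t:main} below. Their proof takes place in the hyperplane orthogonal to a primitive integer vector $\vec v$ and rests on three facts: the formula for the covolume of $\Z^d\cap\vec v^\perp$, Vaaler's theorem \cite{vaaler} on central sections of the cube, and Minkowski's theorem on successive minima. The later account of Mahler's theorem in German's survey \cite{german_survey} also goes through Vaaler's theorem. Sections of the cube play the same role in the work of Bombieri and Vaaler \cite{BV} and of Aliev \cite{aliev} on Siegel's lemma.

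Both theorems used in \cite{GE} have short proofs, see \cite{hensley,karasev} and \cite{henk}. The simplest complete route to Theorem \ref{t:main} that we know from the literature takes Hensley's proof \cite{hensley} for the hyperplane case of Vaaler's theorem. One then has to compute the covolume, show that a central section of the cube is the largest among the sections parallel to it, estimate a second moment, and prove Minkowski's theorem by going up a full flag of subspaces.

In this paper the hyperplane is replaced by the slabs $|\langle\vec v,\vec x\rangle|<t$ of all widths. The pigeonhole principle, applied after one contraction along one subspace, bounds the volume of each slab, and these bounds are exactly what the second moment estimate requires. The covolume formula, the comparison of parallel sections and the induction along a flag all drop out, as do the section-dual bodies of \cite{GE}.

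The two devices we use are classical. Contracting parallel sections towards their centroids comes from proofs of Minkowski's theorem, see \cite{minkowski} and the squeezing lemma in \cite[Section 3.5]{tao_vu}. The second moment estimate is Hensley's \cite{hensley,hensley_cov}, and its discrete ancestor is the argument of Erd\H os and Moser on distinct subset sums \cite{erdos}. Our contribution is to join them by means of slabs.

The whole proof of Theorem \ref{t:main} is in Sections \ref{sec:slabs} and \ref{sec:main_proof}, which depend only on the definitions of Section \ref{sec:statements}. The other sections show that the same lemma gives the remaining theorems of \cite{GE}, without Busemann's convexity theorem, which is used there.

\section{Successive minima and pseudo-compound parallelepipeds} \label{sec:statements}

Every $\vec 0$-symmetric parallelepiped in $\R^d$ can be written as
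\[ \Pi=\Big\{ \sum_{i=1}^du_i\vec a_i \ \Big|\ |u_i|\leq1,\ i=1,\ldots,d \Big\} \]
for some basis $\vec a_1,\ldots,\vec a_d$ of $\R^d$. From now on $\Pi$ denotes any such parallelepiped, and $\Delta=|\det(\vec a_1,\ldots,\vec a_d)|$.

\begin{definition}
  The \emph{$k$-th successive minimum} $\mu_k(\Pi)$ is the least $\mu>0$ for which $\mu\Pi\cap\Z^d$ spans a subspace of dimension at least $k$.
\end{definition}

\begin{definition}
  The \emph{pseudo-compound} of $\Pi$ is
  \[ \Pi^\ast=\Big\{ \vec z\in\R^d \ \Big|\ |\langle\vec z,\vec a_i\rangle|\leq\Delta,\ i=1,\ldots,d \Big\}. \]
\end{definition}

This agrees with the definition in \cite{GE}. There $\Pi$ is given by inequalities $|h_i|\leq\eta_i$ with forms $h_i$ of determinant $1$, so that $\Delta=\eta_1\cdots\eta_d$ and $\vec a_i=\eta_ih_i^\ast$, where $h_1^\ast,\ldots,h_d^\ast$ is the dual basis.

In this language Theorem \ref{t:mahler} says that $\mu_1(\Pi^\ast)\leq1$ implies $\mu_1(\Pi)\leq d-1$. Our main aim is to prove the following strengthening of it.

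\begin{theorem}[German, Evdokimov] \label{t:main}
  If $\mu_1(\Pi^\ast)\leq1\leq\mu_1(\Pi)$, then
  \[ \mu_k(\Pi)\leq d^{\frac1{2(d-k)}},\qquad k=1,\ldots,d-1. \]
\end{theorem}

The same authors refined this bound for the second minimum and in dimension three.

\begin{theorem}[German, Evdokimov] \label{t:second}
  If $d\geq3$ and $\mu_1(\Pi^\ast)\leq1<\mu_1(\Pi)$, then $\mu_2(\Pi)$ is at most the positive root of $t^{2(d-1)}-(d-1)t^2-1$.
\end{theorem}

\begin{theorem}[German, Evdokimov] \label{t:three}
  If $d=3$ and $\mu_1(\Pi^\ast)\leq1<\mu_1(\Pi)$, then $\mu_1(\Pi)\leq2/\sqrt3$ and $\mu_2(\Pi)\leq5/4$. Neither constant can be decreased.
\end{theorem}

\section{A family of parallelepipeds} \label{sec:family}

For $\pmb\tau=(\tau_1,\ldots,\tau_d)\in\R_{>0}^d$ let $\Pi_{\pmb\tau}$ be the parallelepiped that corresponds to the basis $\tau_1\vec a_1,\ldots,\tau_d\vec a_d$.

\begin{theorem}[German, Evdokimov] \label{t:family}
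  If $\mu_1(\Pi^\ast)\leq1$ and $\sum_i\tau_i^2=\prod_i\tau_i^2$, then $\mu_1(\Pi_{\pmb\tau})\leq1$.
\end{theorem}

We prove this in Section \ref{sec:family_proof}. Theorem \ref{t:second} is deduced from it essentially as in \cite{GE}. Put $\alpha=\mu_1(\Pi)$ and $\beta=\mu_2(\Pi)$. Take an integer point $\vec u$ on the boundary of $\alpha\Pi$, and number the basis so that the coefficient of $\vec a_1$ in $\vec u$ is $\pm\alpha$. An integer point interior to $\Pi_{(\alpha,\beta,\ldots,\beta)}$ is interior to $\beta\Pi$. If it is nonzero, then $\alpha<\beta$, and by the definition of $\beta$ it has the form $\lambda\vec u$. The coefficient of $\vec a_1$ shows that $|\lambda|<1$, against the definition of $\alpha$. Hence
\begin{equation} \label{eq:empty_box}
  \mu_1\big(\Pi_{(\alpha,\beta,\ldots,\beta)}\big)\geq1.
\end{equation}
Under the hypotheses of Theorem \ref{t:second} we have $\alpha>1$, so $\mu_1(\Pi_{\pmb\tau})\geq1$ for $\pmb\tau=(1,\beta,\ldots,\beta)$ as well. If $\prod_i\tau_i^2$ were greater than $\sum_i\tau_i^2$, then Theorem \ref{t:family} would apply to $\lambda\pmb\tau$ for some $\lambda\in(0,1)$ and give $\mu_1(\Pi_{\pmb\tau})\leq\lambda$. Therefore $\beta^{2(d-1)}\leq1+(d-1)\beta^2$, which is Theorem \ref{t:second}.

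\section{Main tool: slabs} \label{sec:slabs}

Fix a nonzero $\vec v\in\Z^d$, and for $t>0$ set
\[ Q=\tfrac12\interior\Pi,\qquad Q_t=\big\{ \vec x\in Q \ \big|\ |\langle\vec v,\vec x\rangle|<t \big\}. \]
Thus $\vol Q=\Delta$ and $Q-Q=\interior\Pi$.

\begin{lemma} \label{l:slab}
  If $\mu_1(\Pi)\geq1$, then for all $k=1,\ldots,d-1$ and all $t>0$
  \[ \mu_k(\Pi)^{d-k}\vol Q_t\leq2t. \]
\end{lemma}

\begin{proof}
  Put $\mu=\mu_k(\Pi)\geq1$. The integer points of $\interior(\mu\Pi)$ lie in some subspace $\cL$ of dimension $k-1$. Cut the open convex set $\mu Q_t$ into sections parallel to $\cL$, contract each section towards its centroid with ratio $1/\mu$, and let $S$ be the union of the contracted sections. (For $k=1$ the sections are points and $S=\mu Q_t$.) By convexity $S\subset\mu Q_t$. The centroid is a quotient of integrals over the section, so by Fubini's theorem $S$ is a Borel set, and
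  \[ \vol S=\mu^{1-k}\vol(\mu Q_t)=\mu^{d-k+1}\vol Q_t. \]

  Suppose that $\vec x,\vec y\in S$ and $\vec x-\vec y\in\Z^d$. Since $\vec x-\vec y\in\mu Q-\mu Q=\interior(\mu\Pi)$, this vector belongs to $\cL$. So $\vec x$ and $\vec y$ lie in the same contracted section, whence $\vec x-\vec y\in Q-Q=\interior\Pi$. As $\mu_1(\Pi)\geq1$, we get $\vec x=\vec y$.

  Reduction modulo $\Z^d$ therefore maps $S$ injectively onto a subset of $[0,1)^d$ of the same volume. Because $\vec v$ is an integer vector, at every point $\vec x$ of this subset $\langle\vec v,\vec x\rangle$ is within $\mu t$ of an integer. The points of $[0,1)^d$ with this property form a set of volume at most $2\mu t$: if $v_i\neq0$ and the coordinate $x_i$ runs through $[0,1)$, then $\langle\vec v,\vec x\rangle$ goes round $\R/\Z$ exactly $|v_i|$ times at constant speed. Hence $\mu^{d-k+1}\vol Q_t\leq2\mu t$.
\end{proof}

\section{Proof of Theorem \ref{t:main}} \label{sec:main_proof}

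Let $\mu_1(\Pi)\geq1$ and put $M=\mu_k(\Pi)^{d-k}$. We compute the integral of $\langle\vec v,\vec x\rangle^2$ over $Q$ in two ways. Substitute $\vec x=\sum_iu_i\vec a_i$ with $|u_i|<1/2$. The mixed terms integrate to zero, so
\[ \int_Q\langle\vec v,\vec x\rangle^2\,d\vec x=\frac{\Delta}{12}\sum_{i=1}^d\langle\vec v,\vec a_i\rangle^2. \]
On the other hand, $\vol Q_t\leq2t/M$ by Lemma \ref{l:slab}, so
\[ \int_Q\langle\vec v,\vec x\rangle^2\,d\vec x
   =\int_0^\infty2t\vol(Q\setminus Q_t)\,dt
   \geq\int_0^{M\Delta/2}2t\Big(\Delta-\frac{2t}M\Big)dt
   =\frac{M^2\Delta^3}{12}. \]
Thus for every nonzero $\vec v\in\Z^d$
\begin{equation} \label{eq:main}
  \mu_1(\Pi)\geq1\implies\mu_k(\Pi)^{2(d-k)}\leq\sum_{i=1}^d\frac{\langle\vec v,\vec a_i\rangle^2}{\Delta^2}.
\end{equation}
If $\mu_1(\Pi^\ast)\leq1$, we can take $\vec v$ in $\Pi^\ast$. Then each of the $d$ summands is at most $1$, and Theorem \ref{t:main} follows. \qed

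\begin{remark}
  A reader who grants Minkowski's theorem on successive minima can skip the proof of Lemma \ref{l:slab}. The closure $K$ of $2Q_t$ satisfies $\mu_i(K)\geq\mu_i(\Pi)$ for all $i$. It also satisfies $\mu_d(K)\geq1/(2t)$, since $|\langle\vec v,\vec x\rangle|\geq1$ at integer points outside $\vec v^\perp$. Minkowski's inequality $\mu_1(K)\cdots\mu_d(K)\vol K\leq2^d$ then gives $\vol Q_t\leq2t/M$ with $M=\mu_1(\Pi)\cdots\mu_{d-1}(\Pi)$. For $\vec v\in\Pi^\ast$ the computation above yields $M\leq\sqrt d$, the intermediate inequality in the proof in \cite{GE}.
\end{remark}

\section{Proof of Theorem \ref{t:family} and of its refinement} \label{sec:family_proof}

Take a nonzero $\vec v\in\Pi^\ast\cap\Z^d$. We may assume that $\mu_1(\Pi_{\pmb\tau})\geq1$. Applying \eqref{eq:main} with $k=1$ to $\Pi_{\pmb\tau}$, we obtain
\[ \mu_1(\Pi_{\pmb\tau})^{2(d-1)}\leq\frac{\tau_1^2+\ldots+\tau_d^2}{\tau_1^2\cdots\tau_d^2}, \]
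which proves Theorem \ref{t:family}. \qed

\medskip

There is a more precise statement in \cite{GE}. It involves the $(d-1)$-dimensional volume $\sigma_{\pmb\tau}$ of $[-\frac12,\frac12]^d\cap\pmb\tau^\perp$, and it comes from Lemma \ref{l:slab} if we let $t\to0$ instead of integrating over $t$.

\begin{theorem}[German, Evdokimov] \label{t:family_sharp}
  If $\mu_1(\Pi^\ast)\leq1$ and $\sum_i\tau_i^2=\sigma_{\pmb\tau}^2\prod_i\tau_i^2$, then $\mu_1(\Pi_{\pmb\tau})\leq1$.
\end{theorem}

\begin{proof}
  Let $U_1,\ldots,U_d$ be independent and uniformly distributed on $(-\frac12,\frac12)$. We first note that $\Prob(|\sum_jb_jU_j|<t)$ is a non-increasing function of each $|b_i|$. Indeed, this probability is the mean of $g(b_iU_i)$, where $g(s)=\Prob(|s+\sum_{j\neq i}b_jU_j|<t)$. The function $g$ is even and non-increasing on $[0,\infty)$, because it arises from the indicator of $(-t,t)$ by repeated averaging over intervals $[s-h,s+h]$. Each such averaging preserves both properties, as $|s+h|\geq|s-h|$ for $s,h\geq0$.

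  Now let $\vec v$ be as above, and let $\pmb\tau$ be any tuple with $\mu_1(\Pi_{\pmb\tau})\geq1$. Lemma \ref{l:slab} for $\Pi_{\pmb\tau}$, with $k=1$ and with $t\Delta$ in place of $t$, reads
  \[ \mu_1(\Pi_{\pmb\tau})^{d-1}\,\tau_1\cdots\tau_d\
     \Prob\Big(\Big|\sum_{i=1}^d\frac{\langle\vec v,\vec a_i\rangle}{\Delta}\,\tau_iU_i\Big|<t\Big)\leq2t. \]
  By the monotonicity just noted, we may replace each $\langle\vec v,\vec a_i\rangle/\Delta$ by $1$. The sum $\sum_i\tau_iU_i$ has a continuous density, whose value at zero is $p_{\pmb\tau}=\sigma_{\pmb\tau}(\sum_i\tau_i^2)^{-1/2}$. Dividing by $2t$ and letting $t\to0$, we get
  \begin{equation} \label{eq:density}
    \mu_1(\Pi_{\pmb\tau})\geq1\implies\mu_1(\Pi_{\pmb\tau})^{d-1}\,\tau_1\cdots\tau_d\,p_{\pmb\tau}\leq1.
  \end{equation}
  The condition on $\pmb\tau$ in the theorem means that $\tau_1\cdots\tau_d\,p_{\pmb\tau}=1$, so the theorem follows.
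\end{proof}

\section{Dimension three. Proof of Theorem \ref{t:three}}

Let $\alpha=\mu_1(\Pi)$, $\beta=\mu_2(\Pi)$ and $\pmb\tau=(\alpha,\beta,\beta)$, with the basis numbered as in Section \ref{sec:family}. The density of $\beta U_2+\beta U_3$ equals $(\beta-|s|)/\beta^2$ for $|s|\leq\beta$. Its mean over $|s|\leq\alpha/2$ is $p_{\pmb\tau}=(\beta-\alpha/4)/\beta^2$. So \eqref{eq:empty_box} and \eqref{eq:density} give
\begin{equation} \label{eq:curve}
  \alpha\beta-\alpha^2/4\leq1.
\end{equation}
Since $\beta\geq\alpha$, we get $\alpha\leq2/\sqrt3$. Since also $\alpha>1$, we get $\beta\leq1/\alpha+\alpha/4\leq5/4$.

For sharpness we show that equality in \eqref{eq:curve} is attained for every $\alpha\in[1,2/\sqrt3]$. The two ends of this family are, up to normalization, the examples of \cite{GE}. Put $\beta=1/\alpha+\alpha/4$, so that $\alpha\leq\beta\leq5/4$, and let
\[ B=\begin{pmatrix}
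       \alpha & -\alpha/2 & 2 \\
       -\alpha/2 & \beta & 2 \\
       -\alpha/2 & \alpha/2-\beta & 2
     \end{pmatrix},\qquad
   \Pi=B^{-1}[-1,1]^3. \]
The rows of $B$ add up to $(0,0,6)$. Hence $\det B=6(\alpha\beta-\alpha^2/4)=6$, and the last row of $B^{-1}$ is $(\frac16,\frac16,\frac16)$. Thus $\Delta=1/6$ and $(0,0,1)\in\Pi^\ast$, so $\mu_1(\Pi^\ast)\leq1$.

A point $\vec n\in\Z^3$ lies in $\mu\Pi$ exactly when $\vec y=B\vec n$ has sup-norm at most $\mu$. If $n_3\neq0$, this norm is at least $2$, because $y_1+y_2+y_3=6n_3$. If $n_3=0$ and $n_2\neq0$, it is at least
\[ \frac{|y_2-y_3|+|y_2+y_3|}2=|n_2|\Big(\beta-\frac\alpha4\Big)+|2n_1-n_2|\,\frac\alpha4\geq\beta. \]
Here the first term suffices when $|n_2|\geq2$, and $|2n_1-n_2|\geq1$ when $|n_2|=1$. The remaining integer points are multiples of $(1,0,0)$. The first two columns of $B$ have sup-norms $\alpha$ and $\beta$, so $\mu_1(\Pi)=\alpha$ and $\mu_2(\Pi)=\beta$. Taking $\alpha=2/\sqrt3$ shows that the first constant in Theorem \ref{t:three} cannot be decreased, and letting $\alpha$ decrease to $1$ shows the same for the second. \qed

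\end{document}
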